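\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cb}{\overline{\mathbb C}}
\newcommand{\NN}{\mathscr N}
\newcommand{\Ca}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Strong Asymptotics of Orthogonal Laurent Polynomials with Varying
Exponential Weights: Singular and Non-Analytic External Fields}
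\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\boldsymbol\pi_{2n}$ and $\boldsymbol\pi_{2n+1}$ be the monic Laurent
polynomials orthogonal on $\R$ with weight $\exp(-\NN V)$. McLaughlin, Vartanian
and Zhou found their asymptotics as $\NN/n\to1$ for real analytic, regular $V$.
Here strong asymptotics of the polynomials, their Cauchy transforms and their
norms are proved for \emph{every} real analytic $V$ of admissible growth and
\emph{every} sequence with $\NN/n\to t\in(0,\infty)$. Any number of bands may
open, close or merge, at singular points of any order and at any rate. When
$\NN-tn$ is bounded, analyticity is removed too: it suffices that
$V'\in L^p_{\rm loc}$ for some $p>1$, that the equilibrium density satisfy
Szeg\H o's condition on finitely many bands, and that the variational inequality
be strict almost everywhere off the bands. Counterexamples show that
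Szeg\H o's condition cannot be relaxed from $L^1$ to all $L^s$, $s<1$, even for
$V\in C^\infty$, and that continuity of $V$ does not suffice. The results also
apply to ordinary orthogonal polynomials.
\end{abstract}

\section{Introduction}

The strong Hamburger moment problem asks for a measure on $\R$ with prescribed
moments of all integer orders, and its orthogonal system consists of Laurent
polynomials. This paper concerns the measure $e^{-\NN V(x)}dx$, where $\NN>0$ and
the external field $V\colon\R\setminus\{0\}\to\R$ satisfies
\begin{gather}
V\in W^{1,p}_{\rm loc}(\R\setminus\{0\})\quad\text{for some }p\in(1,\infty),\tag{V1}\\
V(x)/\log(x^2+x^{-2})\to+\infty\quad\text{as }x\to0\text{ and as }|x|\to\infty.\tag{V2}
\end{gather}
The monic orthogonal Laurent polynomials are
\[
\boldsymbol\pi_{2n}(z)=z^n+\dots+cz^{-n},\qquad
\boldsymbol\pi_{2n+1}(z)=z^{-n-1}+\dots+c'z^{n}.
\]
The first is orthogonal to $z^j$ for $-n\le j<n$, the second for $|j|\le n$.
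Their squared norms are ratios of Hankel determinants of the moments.

McLaughlin, Vartanian and Zhou \cite[Theorems 2.3.1 and 2.3.2]{MVZo} obtained
asymptotics of $\boldsymbol\pi_{2n+1}$, its Cauchy transform and its norm as
$\NN/n\to1$; see \cite{MVZe} for even degree and \cite{VZ} for general real
poles. In \cite{MVZo}, $V$ is real analytic and \emph{regular}: the equilibrium
density is positive inside its bands and vanishes exactly like a square root at
their ends, and the variational inequality is strict off the bands.

For ordinary polynomials, each hypothesis has been relaxed in part. Singular
analytic fields are treated in \cite{DKMVZ} when the ratio of $\NN$ to the degree
is exactly fixed. When the ratio varies, the transitions have been studied one
at a time, each in its own scaling window: the closing of a gap \cite{BI,CK}, a
singular edge \cite{CV}, and the birth of a band holding boundedly many zeros
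\cite{Ey,Cl,Mo,BL}. In \cite{BLM} the new band holds an integer mass
$O(\NN^{1-\epsilon})$, for a specially constructed perturbation of the field.
Without analyticity, McLaughlin and Miller \cite{MM} treat regular fields with
two Lipschitz derivatives. Totik \cite[Theorem 14.4]{To} proves Szeg\H o
asymptotics when the support is one interval and the density lies between powers
of the distance to its ends. This has been extended in \cite{ADY,DY}, in
particular to supports converging to one interval or to one point.

The purpose of this paper is to prove a single asymptotic formula which covers:
\begin{enumerate}
\item[(i)] all real analytic $V$ and all sequences $\NN/n\to t\in(0,\infty)$,
with no hypothesis on the equilibrium measure;
\item[(ii)] fields with only one derivative, on several bands, with a density
which may be unbounded or vanish inside the bands, subject to Szeg\H o's
condition.
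\end{enumerate}
Its leading term solves an extremal problem of the type introduced by Widom
\cite{Wi}, with a point mass (cf.\ \cite{PY}) at each place where a band may be
born.

The proof constructs no parametrix at the singular points. Its main ingredient
is an a priori bound on the function of the second kind (Lemmas~3.3 and~3.4).
This gives compactness, and the limits are then identified by duality. Several
of the tools are borrowed: placing zeros according to the equilibrium measure
(see \cite{To}), normal families on the scale $1/n$ (Lubinsky \cite{Lu}), and the
use of local orthogonal polynomials at a new band \cite{Ey,Cl,Mo,BL}.

Section~2 sets up the model problem and states the results. Section~3 treats the
equilibrium measure and the a priori estimates. Section~4 contains the analysis
of the model problem and the local analysis, and Section~5 completes the proofs.
The counterexamples are in the Appendix.

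\begin{remark}
The errors below are $o(1)$. The $1/n$ correction found in \cite{MVZo} for regular
fields is not extended here, and on the support near a singular point the
asymptotics are in the mean square, not pointwise. The extra factor allowed in
the weight is continuous, whereas \cite{To,ADY,DY} allow one of Szeg\H o class.
\hfill$\blacksquare$
\end{remark}

\section{The Extremal Problems and Summary of Results}

\textsc{Notational conventions.} $\C_\pm$ are the open half-planes, and
subscripts $\pm$ denote boundary values from them. The Cauchy transform is
$\Ca\psi(z)=\int\psi(s)(s-z)^{-1}ds$, and $\mathcal M$ is the Hardy--Littlewood
maximal operator. The arcsine probability measure of an interval $I$ is
$\omega_I$. A family of functions $Y_I\ge0$ is \emph{uniformly integrable} if
$\sup\int(Y_I-L)^+d\omega_I\to0$ as $L\to\infty$. Constants $C,c>0$ do not depend
on the degree.

For a finite union $E$ of intervals and $\Omega=\Cb\setminus E$, the Smirnov class
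$\mathcal E^q(\Omega)$ consists of the holomorphic $F$ such that $\log^+|F|$ has a
quasi-bounded harmonic majorant and $F_\pm\in L^q(E)$. If $F\in\mathcal E^1$ and
$F(\infty)=0$, then $2\pi iF=\Ca(F_+-F_-)$; see \cite[Chapter 10]{Du} and \cite{Wi}.

\subsection{Reduction to Polynomials}

Put $m=2n+\varepsilon$ with $\varepsilon\in\{0,1\}$, and
\[
\begin{array}{lll}
P_m(z)=z^n\boldsymbol\pi_{2n}(z),&V^\sharp(x)=V(x)&(\varepsilon=0),\\[2pt]
P_m(z)=z^n\boldsymbol\pi_{2n+1}(1/z),&V^\sharp(x)=V(1/x)&(\varepsilon=1).
\end{array}
\]
Substituting $x\mapsto1/x$ when $\varepsilon=1$, one finds that $P_m$ is the monic
orthogonal polynomial of degree $m$ for the positive weight
\begin{equation}\label{wm}
w_m(x)=|x|^{-m-\varepsilon}e^{-\NN V^\sharp(x)},\qquad\text{and that}\qquad
\int\boldsymbol\pi_m^2e^{-\NN V}dx=\int P_m^2w_m\,dx .
\end{equation}
The inversion thus avoids the sign-changing weight of \cite[Remark 1.4]{MVZo}.

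More generally, let $P_m$ be the monic orthogonal polynomial of degree $m$ for a
weight $w_m=h_me^{-mW_m}$. Here $m\to\infty$ along any sequence, and the following
holds for some finite set $Z\subset\R$ and some $p\in(1,\infty)$.
\begin{itemize}
\item[(W)] $W_m\to W$ in $W^{1,p}_{\rm loc}(\R\setminus Z)$, and
$W_m(x)/\log(2+|x|)\to+\infty$ as $x\to Z\cup\{\infty\}$, uniformly in $m$. The
functions $\log h_m$ are equicontinuous on compact subsets of $\R\setminus Z$,
and $|\log h_m|\le C(1+|W_m|)$.
\end{itemize}
If $\NN/n\to t\in(0,\infty)$, the weight \eqref{wm} satisfies (W) with $Z=\{0\}$
and $W=\log|x|+\frac t2V^\sharp$, for either of the splittings
\begin{align}
&W_m=-m^{-1}\log w_m,&&h_m=1;\label{moving}\\
&W_m=W,&&h_m=|x|^{-\varepsilon}e^{(tm/2-\NN)V^\sharp}
\quad\text{(if $\NN-tn$ is bounded)}.\label{frozen}
\end{align}

\subsection{The Variational Problem and the Model Problem}

Let $\mu_m$ be the probability measure minimising
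$\iint\log|x-y|^{-1}d\mu\,d\mu+\int W_m\,d\mu$, and let $E_m$ be its support. It has
a density $\rho_m$ (Lemma~3.1). Put
\[
g_m(z)=m\int\log(z-s)\,d\mu_m(s),\qquad u_m=\Re g_m,\qquad
\theta_m(x)=\pi m\,\mu_m((x,\infty)),
\]
so that $g_{m,\pm}=u_m\pm i\theta_m$. The variational conditions \cite{ST} say that,
for a constant $\ell_m$,
\[
\varphi_m:=\tfrac m2(W_m+\ell_m)-u_m\ge0\ \text{ on }\R,\qquad\varphi_m=0\ \text{ on }E_m .
\]
Let $\mu,\rho,E,\ell$ correspond to $W$. Put
$\varphi=\frac12(W+\ell)-\int\log|\cdot-s|\,d\mu(s)$ and $S=\{\varphi=0\}$. The
hypotheses on the equilibrium measures are the following.
\begin{itemize}
\item[(S1)] $E_m$ consists of at most $B$ intervals, the \emph{bands}, with $B$ fixed.
\item[(S2)] The functions $\log^-(\rho_m/|I|^B)$, taken over all $m$ and all bands
$I$ of $E_m$, are uniformly integrable.
\item[(S3)] $|S\setminus E|=0$, and there is a finite set $X=\{x_1,\dots,x_r\}$ of
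isolated points of $S$ such that each neighbourhood of $E\cup X$ contains $E_m$
for large $m$.
\end{itemize}
These hold automatically for analytic fields (Lemma~3.2). They imply that $E$ is
a finite union of intervals (Section~3). Put $\Omega=\Cb\setminus E$. The model
problem is built in three steps.

\emph{Local data.} Fix $\delta<\frac12$ so small that the discs
$|z-x_j|\le2\delta$ are disjoint and meet $S\cup Z$ only at their centres. Put
\[
K_j=[x_j-\delta,x_j+\delta],\qquad\kappa_j=m\mu_m(K_j),\qquad
g_{m,j}(z)=m\int_{K_j}\log(z-s)\,d\mu_m(s).
\]
Let $H_{j,k}$ be the squared norm of the monic orthogonal polynomial of degree
$k$ for the weight $v_j=h_m\exp(-2\Re g_{m,j}-2\varphi_m)$ on $K_j$. Let $k_j$ be the
least $k\ge0$ with $H_{j,k}H_{j,k+1}\le1$. All of these depend on $m$.

\emph{Phase correction.} Define $\eta_m\colon\R\to\R$ as follows.
\begin{itemize}
\item On each component of $\R\setminus(E\cup X)$ it is a constant congruent to
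$-\theta_m(x)$ modulo $\pi$, where $x$ is any fixed point of that component and $m$
is large.
\item It vanishes near $\pm\infty$, lies in $[0,\pi)$ at the left end of each bounded
gap of $E$, and satisfies $\eta_m(x_j-0)-\eta_m(x_j+0)=\pi(k_j-\kappa_j)$.
\item On each component of $E$ it interpolates affinely between the adjacent values.
\end{itemize}
Put $T_m=\exp(\pi^{-1}\Ca\eta_m)$. For large $m$, the function $e^{g_m}T_m$ is
holomorphic near any given compact subset of $\C\setminus(E\cup X)$. Define
\[
\varpi_m=h_m|T_m|^2\ \text{ on }E,\qquad
\tau_j=H_{j,k_j}\lim_{z\to x_j}\big|T_m(z)(z-x_j)^{\kappa_j-k_j}\big|^2 .
\]
Then $\varpi_m$ is positive and continuous, and $0<\tau_j<\infty$.

\emph{The model problem.} Let $F_m$ be the minimiser in
\begin{equation}\label{model}
\lambda_m=\min\Big\{\int_E(|F_+|^2+|F_-|^2)\varpi_m\,dx+\sum_j\tau_j|F(x_j)|^2:
\ F\in\mathcal E^2(\Omega),\ F(\infty)=1\Big\},
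\end{equation}
and put
\[
\Phi_m(z)=\int_E\frac{(F_{m,+}+F_{m,-})\varpi_m}{s-z}\,ds+\sum_j\frac{\tau_jF_m(x_j)}{x_j-z},
\qquad\fa_m=T_mF_m,\qquad\fb_m=\Phi_m/T_m .
\]

\begin{remark}
If $\mathcal K_0$ is the Szeg\H o kernel of $(\Omega,\varpi_m)$, then
$F_m=\lambda_m\mathcal K(\cdot,\infty)$ and $\lambda_m=1/\mathcal K(\infty,\infty)$, where
\[
\mathcal K(z,w)=\mathcal K_0(z,w)-\sum_{i,j}\mathcal K_0(z,x_i)(\mathsf A^{-1})_{ij}\mathcal K_0(x_j,w),
\qquad\mathsf A_{ij}=\delta_{ij}\tau_j^{-1}+\mathcal K_0(x_i,x_j).
\]
If $X=\varnothing$ and $h_m=1$, Lemma~4.1 shows that the row $(\fa_m,\fb_m/2\pi i)$ has
jump $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on $E$, has constant
diagonal jumps on the gaps, and tends to $(1,0)$ at infinity. It is therefore the
first row of the theta-function parametrix of \cite{DKMVZ} for the set $E$, which
corresponds to \cite[Lemma 4.5]{MVZo}. \hfill$\blacksquare$
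\end{remark}

\subsection{Summary of Results}

\begin{theorem}\label{main}
Assume {\rm(W)} and {\rm(S1)--(S3)}. Then $k_j-\kappa_j=O(1)$, $c\le\lambda_m\le C$,
and the following hold as $m\to\infty$.
\begin{enumerate}
\item[\rm(i)] $\int P_m^2w_m\,dx=e^{m\ell_m}(\lambda_m+o(1))$.
\item[\rm(ii)] $P_m=e^{g_m}(\fa_m+o(1))$ locally uniformly in $\Cb\setminus(E\cup X)$,
with boundary values taken at real points. Also
$\Ca(P_mw_m)=e^{m\ell_m-g_m}(\fb_m+o(1))$ locally uniformly in $\C\setminus\R$.
\item[\rm(iii)] The function $\mathcal P_m=e^{-m\ell_m/2}P_mw_m^{1/2}$ satisfies
\[
\int_E\big|\mathcal P_m-2h_m^{1/2}\Re(e^{i\theta_m}\fa_{m,+})\big|^2dx\to0,\qquad
\int_{K_j}\mathcal P_m^2\,dx=\tau_jF_m(x_j)^2+o(1),
\]
and the integral of $\mathcal P_m^2$ over the rest of $\R$ tends to zero.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{laurent}
Let $V$ satisfy {\rm(V1)} and {\rm(V2)}, and let $\NN/n\to t\in(0,\infty)$. The
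conclusions of Theorem~\ref{main} hold for the weight \eqref{wm} in each of the
following cases.
\begin{enumerate}
\item[\rm(a)] $V$ is real analytic on $\R\setminus\{0\}$. Here \eqref{moving} is used,
and $X=S\setminus E$.
\item[\rm(b)] $\NN-tn$ is bounded, $E$ consists of finitely many intervals $I$,
$\log\rho\in L^1(\omega_I)$ for each of them, and $|S\setminus E|=0$. Here
\eqref{frozen} is used, and $X=\varnothing$.
\end{enumerate}
In particular, with $m=2n+1$, and locally uniformly for $1/z\notin E\cup X$,
\[
\boldsymbol\pi_{2n+1}(z)=z^ne^{g_m(1/z)}\big(\fa_m(1/z)+o(1)\big),\qquad
\int\boldsymbol\pi_{2n+1}^2e^{-\NN V}dx=e^{m\ell_m}(\lambda_m+o(1)).
\]
\end{theorem}

The next theorem gives pointwise asymptotics near regular points of the support,
whatever happens elsewhere. It also evaluates the local data at a generic new
band throughout the range $0\le\kappa_j=o(m)$.

\begin{theorem}\label{local}
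In case {\rm(a)} of Theorem~\ref{laurent} the following hold, all functions being
continued analytically.
\begin{enumerate}
\item[\rm(i)] If $\rho(x_0)>0$, then, uniformly in a fixed disc about $x_0$,
\[
\mathcal P_m=(\fa_{m,+}+o(1))e^{i\theta_m}+(\fa_{m,-}+o(1))e^{-i\theta_m}.
\]
\item[\rm(ii)] Let $\rho$ vanish exactly like a square root at a right end-point $x_0$
of $E$. Let $\vartheta$ be the value of $\theta_m$ in the adjacent gap near $x_0$, and
put $\zeta_m=(\frac32\varphi_m)^{2/3}$ and $\zeta=(\frac32\varphi)^{2/3}$. The functions
$\alpha_m^\pm=\zeta^{\pm1/4}(e^{i\vartheta}\fa_m\mp e^{-i\vartheta}\fb_m/2\pi)$ extend
holomorphically from $\C_+$ to a fixed disc about $x_0$, and uniformly there
\[
\mathcal P_m=\sqrt\pi\,\Big(m^{1/6}(\alpha_m^++o(1))\Ai(\zeta_m)
-m^{-1/6}(\alpha_m^-+o(1))\Ai'(\zeta_m)\Big).
\]
Left end-points are obtained by reflection.
\item[\rm(iii)] If $\varphi''(x_j)>0$, $k\ge0$ and $k-\kappa_j=O(1)$, then, with $(e/0)^0:=1$,
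\[
H_{j,k}=(1+o(1))\sqrt{2\pi}\,k!\,(e/\kappa_j)^{\kappa_j}
\big(2m\varphi''(x_j)\big)^{\kappa_j-k-1/2}\exp\big(-2\min\nolimits_{K_j}\varphi_m\big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
Let $\NN=n$. There are fields $V$ satisfying {\rm(V2)} for which $S=E$ is one
interval and
\[
\limsup_{n\to\infty}e^{-(2n+1)\ell}\int\boldsymbol\pi_{2n+1}^2e^{-nV}dx=\infty,
\]
and which have either of the following properties:
\begin{enumerate}
\item[\rm(a)] $V\in C^\infty(\R\setminus\{0\})$, and $\log\rho\in L^s(\omega_E)$ for
every $s<1$;
\item[\rm(b)] $V$ is continuous, and $\mu$ has a density $\rho\ge c>0$ on $E$.
\end{enumerate}
\end{theorem}

\section{The Equilibrium Measure and the A Priori Estimates}

Put $G_m=g_m'/m$ and $G(z)=\int(z-s)^{-1}d\mu(s)$.

\begin{lemma}
Assume {\rm(W)}. The sets $E_m$ lie in a fixed compact subset of $\R\setminus Z$, and
the $\mu_m$ have densities bounded in $L^p$. Moreover $\mu_m\to\mu$ weakly,
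$\ell_m\to\ell$, and $\varphi_m/m\to\varphi$ locally uniformly on $\R\setminus Z$. If an
open interval lies in every $E_m$, then $G_{m,+}\to G_+=W'/2-i\pi\rho$ in $L^p$ of
each of its compact subintervals.
\end{lemma}

\begin{proof}
The proof that the support is compact \cite[Theorem I.1.3]{ST} is uniform under
(W). Weak convergence then follows from lower semicontinuity of the energy and
uniqueness of $\mu$. The energies, and hence the $\ell_m$, are bounded.

The $L^p$ bound is an inequality of Lewy--Stampacchia type \cite{LS}. Write
$u=u_m/m$. Using a fixed cut-off, choose $Y\ge u$ on $\R$ which equals
$(W_m+\ell_m)/2$ near $E_m$, equals $C+\log(1+|x|)$ near $Z\cup\{\infty\}$, and has
$\|Y'\|_p\le C$. Let $Y(x+iy)$ be its Poisson integral. For $x\in E_m$ and $y>0$,
\[
\tfrac12\log2\cdot\mu_m([x-y,x+y])\le u(x+iy)-u(x)\le Y(x+iy)-Y(x).
\]
If $W_m$ is smooth, divide by $y$ and let $y\to0$. Then $\mu_m$ has a density
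dominated by a constant times the modulus of the Hilbert transform of $Y'$, so
$\|\rho_m\|_p\le C$. The general case follows by mollifying $W_m$ and taking weak
limits. The potentials $u_m/m$ are now equicontinuous, so they converge locally
uniformly, and $\ell_m=\max(2u_m/m-W_m)\to\ell$.

Finally, $G_m-G$ tends weakly to zero in $H^p(\C_+)$. On the given interval its
real part is $(W_m'-W')/2$, which tends to zero in $L^p$. Its imaginary part is the
Hilbert transform of its real part. The contribution of the interval tends to
zero by Riesz's theorem. That of the complement tends to zero uniformly on compact
subintervals, by weak convergence.
\end{proof}

\begin{lemma}
Assume {\rm(W)}. Suppose that each compact subset of $\R\setminus Z$ has a complex
neighbourhood in which the $W_m$, for large $m$, are holomorphic and converge
uniformly. Then $S\setminus E$ is finite, and {\rm(S1)--(S3)} hold with $X=S\setminus E$.
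\end{lemma}

\begin{proof}
Differentiating the energy along the deformation $s\mapsto s+\epsilon/(z-s)$ gives
the identity of \cite{DKM}:
\[
(G_m-W_m'/2)^2=\fq_m,\qquad
\fq_m(z):=\tfrac14W_m'(z)^2-\int\frac{W_m'(z)-W_m'(s)}{z-s}\,d\mu_m(s).
\]
Thus $\fq_m=-\pi^2\rho_m^2$ where $\rho_m>0$, and $\fq_m\ge0$ elsewhere, almost
everywhere on $\R\setminus Z$. The $\fq_m$ converge, in a complex neighbourhood of each
compact set, to the corresponding function $\fq$ for $W$. Off $E$ one has
$\fq=(\varphi')^2$. Since $\varphi\to\infty$ at $Z\cup\{\infty\}$, $\fq$ does not vanish
identically on any component of $\R\setminus Z$.

By Hurwitz's theorem, $|\fq_m(x)|\ge c\prod_i|x-z_{m,i}|$ on a fixed compact set
containing all $E_m$, with boundedly many $z_{m,i}\in\C$. This gives (S1). For $B$
large it also gives, on each band $I$,
\[
\log^-(\rho_m/|I|^B)\le C+\sum_i\log^-\big(|x-z_{m,i}|/|I|\big).
\]
The right side is bounded in $L^2(\omega_I)$, so (S2) holds. The points of
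$S\setminus E$ are minima of $\varphi$, hence zeros of $\fq$ in a compact set, so there
are finitely many. Since $\varphi_m/m\to\varphi$, (S3) follows.
\end{proof}

From now on (W) and (S1)--(S3) are assumed. It is enough to show that every
subsequence has a further subsequence along which Theorem~\ref{main} holds, so
subsequences are extracted freely. Adding a constant to $W_m$, take $\ell_m=0$.
Assume that $h_m\to h$ locally uniformly, that the number of bands is constant, and
that their end-points converge.

Call a compact interval \emph{interior} if it lies in the interior of the limit of a
band. On such an interval $\rho>0$ a.e., by (S2), Lemma~3.1 and Fatou's lemma.
Bands which shrink to points have mass $o(1)$. Hence $E$ is the union of the
non-degenerate limit bands, and $|E\setminus E_m|\to0$.

Let $\widehat P_m=\xi_mP_m$, $\xi_m>0$, be orthonormal, and put
\[
U_m=\widehat P_mw_m^{1/2},\qquad f_m=\widehat P_me^{-g_m},\qquad
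\Psi_m=e^{g_m}\Ca(\widehat P_mw_m),\qquad\sigma_m=h_m^{1/2}e^{-\varphi_m}.
\]
Then $\|U_m\|_2=1$ and $w_m=\sigma_m^2e^{-2u_m}$. By (W) and Lemma~3.1, $\sigma_m\to0$ off
$S$, and $\sigma_m\le C_L(1+|x|)^{-L}$ for each $L$ and all large $m$. Orthogonality gives
\begin{equation}\label{orth}
Q\,\Ca(\widehat P_mw_m)=\Ca(Q\widehat P_mw_m)\quad(\deg Q\le m),\qquad
\text{in particular}\quad f_m\Psi_m=\Ca(U_m^2).
\end{equation}
The function $\fm_m=1+\mathcal M(\rho_m^p+U_m^2)$ satisfies $|\{\fm_m>L\}|\le C/L$ for
$L\ge2$. The index $m$ is omitted in the next two lemmas.

Let $y_1<\dots<y_m$ be points with $m\mu((y_k,\infty))=m-k+\frac12$. Put $p'=p/(p-1)$,
and fix an integer $n_0\ge p'+2$.

\begin{lemma}
Let $[x-R,x+R]$ contain at least $n_0$ of the $y_k$, and put $\Lambda=(2+mR)\fm(x)$ and
$A=(n_0+1)p'+1$. Then
\begin{gather}
|\Psi(z)|\le C\Lambda^A(R/\Im z)^2\qquad(z\in\C_+,\ |z-x|\le R),\label{loc1}\\
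\frac1R\int_{x-R}^{x+R}|\Psi_+|^{1/4}ds\le C\Lambda^A.\label{loc2}
\end{gather}
\end{lemma}

\begin{proof}
Put $Q_0=\prod_k(z-y_k)$, $\Theta=Q_0e^{-g}$ and $z_0=x+iR$. The bounded harmonic
function $\arg\Theta$ has boundary values in $[-\pi/2,\pi/2]$, so $\Re\Theta>0$ in
$\C_+$. The Schwarz--Pick lemma gives
\begin{equation}\label{pick}
|\Theta(z)/\Theta(z_0)|^{\pm1}\le|z-\bar z_0|^2/(R\Im z).
\end{equation}
Let $\Pi$ be the product of the factors $(z-y_k)/R$ over $n_0$ points
$y_k\in[x-R,x+R]$. Apply \eqref{orth} with $Q=Q_0/(\Theta(z_0)\Pi)$:
\begin{equation}\label{rep}
\Psi=\Pi\cdot\frac{\Theta(z_0)}{\Theta}\cdot\Ca\psi,\qquad\psi=Q\widehat Pw,\qquad
|\psi|\le C|Q|e^{-u}|U|.
\end{equation}

To estimate $|Q|e^{-u}$ at $s\in\R$, put $D=R+|s-x|$ and $\epsilon=D(\Lambda D/R)^{-p'}$.
Using H\"older's inequality on $|y-x|\le2D$, and $\log(1+a)\le a$ elsewhere,
\[
u(s+i\epsilon)-u(s)=\frac m2\int\log\Big(1+\frac{\epsilon^2}{(s-y)^2}\Big)\rho(y)\,dy
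\le CmD\,\fm(x)\,(\epsilon/D)^{1/p'}\le C .
\]
The zeros of $Q$ are real, so $|Q(s)|\le|Q(s+i\epsilon)|$. With \eqref{pick},
\[
|Q(s)|e^{-u(s)}\le\frac{CD^2}{R\epsilon\,|\Pi(s+i\epsilon)|}
=\frac{C\Lambda^{p'}(D/R)^{p'+1}}{|\Pi(s+i\epsilon)|}.
\]
Here $|\Pi(s+i\epsilon)|\ge(D/3R)^{n_0}$ if $|s-x|\ge2R$. Otherwise
$|\Pi(s+i\epsilon)|\ge(\epsilon/R)^{n_0}\ge c\Lambda^{-n_0p'}$. In both cases
$|\psi(s)|\le C\Lambda^{A-1}|U(s)|R/D$. Since $\mathcal MU(x)\le\Lambda$,
\begin{equation}\label{psi}
\frac1R\int_{|s-x|\le2R}|\psi|\,ds+\int_{|s-x|>2R}\frac{|\psi|}{|s-x|}\,ds\le C\Lambda^A.
\end{equation}
Now \eqref{loc1} follows from \eqref{pick}--\eqref{psi}.

By \eqref{psi} and Kolmogorov's inequality, the mean of $|(\Ca\psi)_+|^{1/2}$ over
$[x-R,x+R]$ is at most $C\Lambda^{A/2}$. The mean of $|\Theta(z_0)/\Theta_+|^{1/2}$ is at
most $C$, because $|\Theta|^{-1/2}\le\sqrt2\,\Re\Theta^{-1/2}$ and the right side is
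positive and harmonic. The Cauchy--Schwarz inequality gives \eqref{loc2}.
\end{proof}

\begin{lemma}
On each band $I$ one has $\log^+|\Psi_+|\le C\log^+(1/|I|)+Y_I$, where the $Y_I$ are
uniformly integrable over all $m$ and $I$.
\end{lemma}

\begin{proof}
For a subinterval $J$ of $I=[a,b]$, let $\langle\cdot\rangle_J$ be the mean over $J$
with respect to $\omega_I$. The density of $\omega_I/\omega_I(J)$ with respect to
$dx/|J|$ is bounded in $L^{3/2}(J,dx/|J|)$ by an absolute constant. Hence
\begin{equation}\label{rh}
\langle\phi^{1/3}\rangle_J\le C\Big(\frac1{|J|}\int_J\phi\,dx\Big)^{1/3}
\qquad(\phi\ge0).
\end{equation}
Write $dx=\pi|I|\,\varsigma\,d\omega_I$, where $\varsigma=\sqrt{(x-a)(b-x)}/|I|\le1$.
Then $|J|\le\pi|I|\omega_I(J)$ and $\mu(J)=\pi|I|\omega_I(J)\langle\rho\varsigma\rangle_J$.
By Jensen's inequality,
\begin{equation}\label{jensen}
\log\frac{|J|}{\mu(J)}\le B\log\frac1{|I|}
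+\Big\langle\log^-\frac{\rho}{|I|^B}+\log\frac1\varsigma\Big\rangle_J .
\end{equation}

Suppose first that $m\mu(I)\ge n_0+1$. Partition $I$ into intervals $J$ with
$n_0+1\le m\mu(J)\le2n_0+2$, and put $\Lambda_J=(2+m|J|)\inf_J\fm$. By \eqref{loc2}
with $R=|J|$, and by \eqref{rh},
$\langle(|\Psi_+|/\Lambda_J^{4A})^{1/12}\rangle_J\le C$. On $J$,
\[
\log^+|\Psi_+|\le\log^+\big(|\Psi_+|/\Lambda_J^{4A}\big)+4A\log\fm+4A\log(2+m|J|).
\]
The first term is uniformly integrable, by the bound just proved. For the second,
the weak-type bound on $\fm$ and \eqref{rh} give $\langle(|I|\fm)^{1/6}\rangle_I\le C$.
For the third, use $m|J|\le C|J|/\mu(J)$, \eqref{jensen}, (S2), and the fact that
conditional expectations preserve uniform integrability.

If $m\mu(I)<n_0+1$, then \eqref{jensen} with $J=I$ gives $m\le C|I|^{-C}$. Apply
\eqref{loc2} at a point $x\in I$ with $\fm(x)\le C/|I|$, taking for $R$ a constant larger
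than the diameter of $E_m$. With \eqref{rh}, this gives
$\langle|\Psi_+|^{1/12}\rangle_I\le C|I|^{-C}$, which suffices.
\end{proof}

These boundary estimates are now carried into $\Omega_m=\Cb\setminus E_m$. Let $\chi$
map the exterior of a fixed interior interval conformally onto $|\chi|>1$, with
$\chi(\infty)=\infty$. For each band $I$, with left end-point $a_I$, choose
$\gamma_I\in[0,1)$ with $\gamma_I+m\mu_m(I)\in\mathbb Z$. Put
\[
D_m(z)=\prod_{a\in\partial E_m}\frac{z-a}{\chi(z)},\qquad
\Upsilon_m(z)=\prod_I(z-a_I)^{\gamma_I}.
\]
One may assume that these converge, to $D_\infty$ and $\Upsilon$. The function
$\Upsilon_me^{g_m}$ is holomorphic in $\C\setminus E_m$. Hence so is
\[
\Xi_m=\Upsilon_m\Psi_m-\Ca\psi_m,\qquad
\psi_m=\Upsilon_me^{g_m}\widehat P_mw_m\mathbf 1_{\R\setminus E_m}.
\]
Off $E_m$ one has $|\psi_m|=|\Upsilon_m|\sigma_m|U_m|$. So $\|\psi_m\|_2\le C$, and
$\|\psi_m\|_1\to0$ by (S3) and dominated convergence. At infinity $\Xi_m$ is
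meromorphic and, by orthogonality, $O(z^{\gamma-1})$, where $\gamma=\sum\gamma_I$ is an
integer less than $B$.

\begin{lemma}
There are a constant $M$ and non-negative harmonic functions $\HH_m$, $\HH_{m,L}$ in
$\Omega_m$ such that, for all $L>0$,
\begin{equation}\label{maj}
|f_mD_m|^2\le\HH_m,\qquad\log|\Xi_mD_m^M\chi^{-B}|\le L+\HH_{m,L},
\end{equation}
with $\HH_m(\infty)\le C$, and $\sup_m\HH_{m,L}(\infty)\to0$ as $L\to\infty$. Along a
subsequence, $f_m\to f$ and $\Psi_m\to\Psi$ locally uniformly in $\C\setminus\R$, and:
\begin{enumerate}
\item[\rm(a)] $f_m/\Upsilon_m\to f/\Upsilon$ and $\Xi_m\to\Upsilon\Psi$ locally uniformly in
$\C\setminus(E\cup X)$, and both limits are meromorphic at the points of $X$;
\item[\rm(b)] near $E$, $\log^+|f|$ and $\log^+|\Psi|$ have quasi-bounded harmonic
majorants;
\item[\rm(c)] $U_me^{-i\theta_m}\to h^{1/2}f_+$ weakly in $L^2(E)$;
\item[\rm(d)] $U_m^2dx$ tends weakly to a probability measure with Cauchy transform
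$f\Psi$; moreover $\Psi(z)=O(1/z)$, and $\xi_m\to f(\infty)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a band $I$, the harmonic measure of $\Omega_m$ at $\infty$ is at most $\omega_I$, and
$|D_m|\le C\dist(\cdot,\partial I)$. The function $|f_mD_m|^2$ is subharmonic in
$\Omega_m$ and continuous up to $E_m$. Let $\HH_m$ be the harmonic function with the
same boundary values. Since $|f_m|^2=U_m^2/h_m$ on $E_m$, one gets $\HH_m(\infty)\le C$.

On $I$, the Cauchy--Schwarz inequality gives
$|\Ca\psi_m|\le C\dist(\cdot,\partial I)^{-1/2}$. By Lemma~3.4, therefore,
$\log|\Xi_{m,\pm}D_m^M|\le Y_I+C$ if $M$ is large. For fixed $m$, the function $\Xi_m$ is
of Smirnov class near $E_m$. Indeed, $\Upsilon_me^{g_m}$ is H\"older continuous up to
each side of $E_m$, so near $E_m$ the function $\Xi_m$ differs from
$\Upsilon_me^{g_m}\Ca(\widehat P_mw_m\mathbf 1_{E_m})$ by a bounded function. The second
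inequality in \eqref{maj} follows, with $\HH_{m,L}$ the harmonic extension of the
functions $(Y_I+C-L)^+$.

By Harnack's and Montel's theorems one may pass to the limit in \eqref{maj} on
$\Omega\setminus X$. A positive harmonic function grows at most logarithmically at an
isolated singularity, which proves (a). The singular part of the least harmonic
majorant of $\log^+|\Upsilon\Psi D_\infty^M\chi^{-B}|$ is at most $\lim_m\HH_{m,L}$ for every
$L$, so it vanishes. Likewise $|fD_\infty|^2$ has a harmonic majorant. Factors
$|z-a|^{\pm c}$ do not affect quasi-boundedness near $E$, so (b) holds.

By \eqref{maj}, the $f_m$ are bounded in $H^2$ of the half-disc on any interior
interval. Since $U_me^{-i\theta_m}=\sigma_mf_{m,+}$ and $\|U_m\|_2=1$, (c) follows. The
$f_m$ are uniformly bounded near $\infty$, so the measures $U_m^2dx$ are tight, and
\eqref{orth} gives the first part of (d). The bound $\Xi_m=O(z^{\gamma-1})$ passes to
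the limit, so $\Psi=O(1/z)$. As $f\Psi\sim-1/z$, it follows that $f(\infty)\ne0$.
\end{proof}

\section{The Model Problem and the Local Analysis}

Consider \eqref{model} for any positive continuous $\varpi$ on $E$ and any
$\tau_j\in[0,\infty]$. The value $\tau_j=\infty$ stands for the constraint $F(x_j)=0$,
with no contribution to the sum. The minimiser exists, is unique, and satisfies
$F(\bar z)=\overline{F(z)}$.

\begin{lemma}
An admissible $F$ is the minimiser if and only if there is a function $\Phi$, of class
$\mathcal E^2(\Omega)$ apart from simple poles in $X$, such that $\Phi(\infty)=0$ and
\begin{equation}\label{dual}
\Phi_\pm=\pm2\pi i\,\varpi\overline{F_\pm}\ \text{ on }E,\qquad
\operatorname{Res}_{x_j}\Phi=-\tau_j\overline{F(x_j)}\ \text{ if }\tau_j<\infty.
\end{equation}
Under uniform convergence of $\varpi$ and convergence of the $\tau_j$ in $[0,\infty]$,
the following converge to their counterparts for the limit problem: the minimum, the
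numbers $\tau_j|F(x_j)|^2$, and the functions $F$ and $\Phi$, both in $L^2$ on each side
of $E$ and locally uniformly in $\Omega\setminus X$.
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the inner product in \eqref{model}. If \eqref{dual}
holds, apply Cauchy's formula to $F^*\Phi$, where $F^*\in\mathcal E^2$ obeys the
constraints in $X$. The coefficient of $1/z$ gives
$\langle F^*,F\rangle=-F^*(\infty)\lim_{z\to\infty}z\Phi(z)$. So $F$ is orthogonal to all
such $F^*$ which vanish at $\infty$, and is the minimiser.

Conversely, for the minimiser, the boundary function
$\pm2\pi i\varpi\overline{F_\pm}$ annihilates all $F^*\in\mathcal E^2$ vanishing on
$X\cup\{\infty\}$. By the F.\ and M.\ Riesz theorem it is the boundary function of a
$\Phi$ of the stated class with $\Phi(\infty)=0$. Testing with the remaining $F^*$ gives
the residues.

Using the limit minimiser as a competitor shows that the upper limit of the minima
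is at most the limit minimum. Any weak limit of minimisers is admissible for the
limit problem, and each term of \eqref{model} is weakly lower semicontinuous. Hence
each term converges, and $F$ converges in norm. The assertion for $\Phi$ follows from
\eqref{dual}, since $\Phi\prod_j((z-x_j)/\chi)\in\mathcal E^2$.
\end{proof}

By Cauchy's formula, the function $\Phi$ which belongs to $F_m$ is $\Phi_m$. The next
two lemmas verify \eqref{dual} for the limits found in Lemma~3.5.

\begin{lemma}
$\Psi_+=2\pi i\,h\overline{f_+}$ a.e.\ on $E$. Also $e^{2i\theta_m}\to0$ weak-$*$ in
$L^\infty(E)$.
\end{lemma}

\begin{proof}
Fix interior intervals $\Delta\Subset\Delta'$.

\emph{Step 1: the phase is locally linear.} By Lemma~3.1, along a subsequence,
$\mathcal M((G_{m,+}-G_+)\mathbf 1_{\Delta'})\to0$ a.e. Let $x\in\Delta$ be such a point
which is also a Lebesgue point of $G_+$ and has $\rho(x)>0$; almost every $x$ qualifies.
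Write $G_+(x)=a-ib$, so that $b=\pi\rho(x)$. Then $G_{m,+}(x+s/m)\to a-ib$ in
$L^1(ds/(1+s^2))$. Taking Poisson integrals and then primitives,
\begin{equation}\label{lin}
g_m(x+s/m)-g_{m,+}(x)\to(a-ib)s
\end{equation}
uniformly on compact subsets of $\Im s\ge0$. By \eqref{lin}, any weak-$*$ limit of
$e^{2i\theta_m}$ on $\Delta$ is unchanged on multiplication by $e^{-2\pi i\rho s}$, for
every real $s$. It is therefore zero.

\emph{Step 2: the polynomial is locally a cosine.} Fix such an $x$, and consider those
$m$ for which $\fm_m(x)\le L$. Put
\[
\mathsf P_m(s)=e^{-u_m(x)-as}\widehat P_m(x+s/m),\qquad
\mathsf C_m(s)=e^{u_m(x)+as}\Ca(\widehat P_mw_m)(x+s/m).
\]
By \eqref{lin}, locally uniformly for $\Im s\ge0$,
\begin{align*}
e^{i\theta_m(x)}f_m(x+s/m)&=(1+o(1))e^{ibs}\mathsf P_m(s),\\
e^{-i\theta_m(x)}\Psi_m(x+s/m)&=(1+o(1))e^{-ibs}\mathsf C_m(s),
\end{align*}
and the jump of $\mathsf C_m$ across $\R$ is $(2\pi ih(x)+o(1))\mathsf P_m$.

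Near $\Delta$, the function $\HH_m$ is at most a constant plus the Poisson integral of
$CU_m^2$. Hence, with constants depending on $L$,
\begin{equation}\label{fbound}
|f_m(x+s/m)|^2\le C|s|/\Im s .
\end{equation}
Since $m\mu_m([x-T/m,x+T/m])\to2T\rho(x)$, inequality \eqref{loc1} gives, for each large
$T$ and then all large $m$,
\begin{equation}\label{psibound}
|\Psi_m(x+s/m)|\le CT^{A+2}(\Im s)^{-2}\qquad(|s|\le T).
\end{equation}

A holomorphic function which is $O(|\Im s|^{-2})$ in $|s|<T$ is bounded accordingly in
$|s|\le T/2$: multiply by $(s^2-T^2)^2$ and use the maximum principle. Apply this to
$\mathsf P_m$, and to $\mathsf C_m$ minus the Cauchy integral of its jump over $[-T,T]$.
Along a further subsequence, $\mathsf P_m$ tends to a real entire function $\mathsf P$.
Also $\mathsf C_m|_{\C_+}$ tends, locally uniformly in $\C_+$ and in $L^2_{\rm loc}(\R)$, to
an entire function $\mathsf C$ with $\mathsf C-\mathsf C^*=2\pi ih(x)\mathsf P$. Here
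$\mathsf C^*(s)=\overline{\mathsf C(\bar s)}$. In terms of $\phi=e^{ibs}\mathsf P$ and
$\psi=e^{-ibs}\mathsf C$, this reads
\begin{equation}\label{refl}
\psi=e^{-2ibs}\psi^*+2\pi ih(x)\phi^* .
\end{equation}
In $\C_+$, the functions $\phi$ and $\psi$ obey \eqref{fbound} and \eqref{psibound}. Since
$|e^{-2ibs}|\le1$ in $\C_-$, equation \eqref{refl} shows that $\psi$ obeys
\eqref{psibound} there too. By the same maximum principle argument, $\psi$ is a
polynomial. On the negative imaginary axis the right side of \eqref{refl} is bounded,
so $\psi$ is a constant $c_0$, with $|c_0|\le C$. Thus, for real $s$ and $T>0$,
\begin{equation}\label{const}
\big|\psi(s)-2\pi ih(x)\overline{\phi(s+iT)}\big|=|c_0|e^{-2bT}.
\end{equation}

\emph{Step 3: convergence in measure.} Put
$\beta_{m,T}(y)=2\pi ih(y)\overline{f_m(y+iT/m)}$. By \eqref{const}, for a.e.\ $x\in\Delta$,
\[
\limsup_{m\to\infty}\ \mathbf 1_{\{\fm_m(x)\le L\}}
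\int_0^1\min\big(1,|\Psi_{m,+}-\beta_{m,T}|(x+s/m)\big)\,ds\le C(x,L)e^{-2\pi\rho(x)T}.
\]
Integrate over $\Delta$, recall that $|\{\fm_m>L\}|\le C/L$, and let $m$, $T$ and $L$ tend
to infinity in this order. It follows that, if $T(m)\to\infty$ slowly enough,
$\beta_m=\beta_{m,T(m)}$ satisfies $\Psi_{m,+}-\beta_m\to0$ in measure on $\Delta$. The local
$H^2$ bound on $f_m$ shows that $\beta_m\to2\pi ih\overline{f_+}$ weakly in $L^2(\Delta)$.

\emph{Step 4: passage to the limit.} This is the argument behind the
Khinchin--Ostrowski theorem. Let $\mathbb D\subset\C_+$ be a half-disc on a subinterval
of $\Delta$, at whose ends $\Psi$ has non-tangential limits. Let $\omega$ be its harmonic
measure at a point $z_1$. On the circular arc put $\beta_m=\Psi$. Then $\beta_m$ is bounded
in $L^2(\omega)$, and $\Psi_m-\beta_m\to0$ in measure on $\partial\mathbb D$. By
\eqref{maj}, $\log^+|\Psi_m|$ is uniformly integrable with respect to $\omega$.

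Let $O_m$ be the outer function in $\mathbb D$ with boundary modulus
$\min(1,(1+|\beta_m|)/|\Psi_m|)$ and $O_m(z_1)>0$. Then $\int\log|O_m|\,d\omega\to0$, so
$O_m\to1$ in $H^2(\mathbb D)$. The functions $O_m\Psi_m$ are bounded in $H^2(\mathbb D)$ and
tend to $\Psi$, so their boundary values tend weakly to those of $\Psi$. On the other
hand, $O_m\Psi_m-\beta_m$ is bounded in $L^2(\omega)$ and tends to zero in measure, hence
weakly. So $\Psi_+=2\pi ih\overline{f_+}$ a.e.\ on the diameter.
\end{proof}

\begin{lemma}
One has $k_j-\kappa_j=O(1)$. Pass to a subsequence along which $\eta_m$ converges, so that
$T_m\to T$, and along which $\tau_j\to\tau_j^\infty\in[0,\infty]$. Then $F=f/T$ is
holomorphic at $x_j$, and $\Phi=T\Psi$ has at most a simple pole there. If
$\tau_j^\infty=\infty$, then $F(x_j)=0$. Otherwise
$\operatorname{Res}_{x_j}\Phi=-\tau_j^\infty F(x_j)$.
\end{lemma}

\begin{proof}
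Translate so that $x_j=0$, and write $K,\kappa,v,H_i,k$ for $K_j,\kappa_j,v_j,H_{j,i},k_j$.
Let $q_i$ be the monic orthogonal polynomials for $v$. Put $Z_i=e^{g_{m,j}}z^{i-\kappa}$,
which is single-valued outside a disc shrinking to $0$. Let $A_m$ be the holomorphic
function in $|z|<2\delta$ which equals $|e^{g_m-g_{m,j}}|$ on $K$. Thus $v=A_m^2w_m$.
Note that $\kappa=o(m)$. Write $\rightrightarrows$ for locally uniform convergence in
$\Cb\setminus\{0\}$.

\emph{Step 1: concentration.} Given $\epsilon>0$, there are $c,\epsilon'>0$ such that, for
large $m$, $v\le e^{-cm}$ on $\epsilon\le|x|\le\delta$ and $v\ge e^{-cm/2}$ on
$|x|\le\epsilon'$. Moreover
$\max_KQ^2\le C^{1+\deg Q}\int_{-\epsilon'}^{\epsilon'}Q^2dx$ for real polynomials $Q$. Hence
\begin{equation}\label{conc}
Q^2v\,dx\Big/\int_KQ^2v\,dx\to\delta_0\qquad\text{whenever }\deg Q=o(m).
\end{equation}
Consequently $\|xQ\|=o(\|Q\|)$ in $L^2(v)$ for such $Q$. So, uniformly for $i$ up to any
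bound which is $o(m)$, one has $H_{i+1}/H_i\to0$ and the zeros of $q_i$ tend to $0$. By
interlacing, $zq_i/q_{i+1}\rightrightarrows1$.

\emph{Step 2: $H_i\to\infty$ uniformly for $i\le\kappa-2B-1$.} If there is such an $i$,
then $E'=E_m\cap K$ is non-empty. It has $n'\le2B$ end-points and lies in $[-s_m,s_m]$,
where $s_m\to0$. The function
\[
\Big|q_ie^{-g_{m,j}}z^{\kappa-i-n'}\prod\nolimits_{a\in\partial E'}(z-a)\Big|^2
\]
is subharmonic in $\Cb\setminus E'$ and equals $1$ at $\infty$. As in the proof of
Lemma~3.5, it follows that $1\le Cs_m^2H_i$.

\emph{Step 3: the local factor of $\widehat P_m$.} By Lemma~3.5(a) and (d), there is
$\delta'<\delta$ such that $f$ has no zeros in $0<|z|\le\delta'$, and $f'/f$ has at most a
simple pole at $0$. Write $\widehat P_m=\tilde q\,A_mR_m$, where $\tilde q$ is the monic
polynomial whose zeros are those of $\widehat P_m$ in $|z|<\delta'$. These zeros tend to
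$0$. Let $k^*=\deg\tilde q$. On any annulus $\epsilon\le|z|\le\delta'$,
\[
\frac{f_m'}{f_m}=\frac{R_m'}{R_m}+\frac{k^*-\kappa}{z}+\Big(\log\frac{\tilde q}{Z_{k^*}}\Big)'.
\]
The three terms are the regular part, the $1/z$ term and the remaining part of the
Laurent series, so each converges separately. Hence $k^*-\kappa$ converges,
$\tilde q/Z_{k^*}\rightrightarrows1$, and, along a subsequence, $R_m\to R$ with $R$
zero-free in $|z|\le\delta'$. Since $U_m^2=\tilde q^2R_m^2v$, \eqref{conc} gives
\begin{equation}\label{bdd}
H_{k^*}\le\int_K\tilde q^2v\,dx\le C .
\end{equation}
Steps 1 and 2 now give $\kappa-2B-2\le k\le k^*$, so $k-\kappa=O(1)$. The definition of
$k$, together with $H_{i+1}/H_i\to0$, gives $H_{k+1}\to0$ and, if $k\ge1$,
$H_{k-1}\to\infty$. Assume that $d=k^*-k$ is constant and that
$H_k\to H_\infty\in[0,\infty]$.

\emph{Step 4: comparison with the local polynomials.} Write
$\tilde q=\sum_{i\le k^*}a_iq_i$, with $a_{k^*}=1$. By \eqref{bdd}, $|a_i|\le CH_i^{-1/2}$.
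By Step~1, $\sum_{i<k}a_iq_i/q_{k^*}$ is locally bounded by $H_{k-1}^{-1/2}$ times a
convergent geometric series, so it tends to zero.

Let $a=\max_{k\le i\le k^*}|a_i|\ge1$. By Step~1, every limit of $\tilde q/(aq_{k^*})$ is a
non-zero polynomial in $1/z$, whose coefficients are the limits of the $a_i/a$. By
Hurwitz's theorem it has no zeros in $\Cb\setminus\{0\}$, so it is constant. Therefore
$a_i\to0$ for $k\le i<k^*$, and $\tilde q/q_{k^*}\rightrightarrows1$. With Steps 1 and 3,
\begin{equation}\label{qZ}
q_k/Z_k\rightrightarrows1,\qquad q_{k+1}/Z_{k+1}\rightrightarrows1 .
\end{equation}

\emph{Step 5: the conditions at $0$.} Near $0$ one has $e^{g_m}T_m=A_mZ_kt_m$, where the
$t_m$ are holomorphic and real on $K$. Along a subsequence they tend to a zero-free
function $t_\infty$, and $\tau_j^\infty=H_\infty t_\infty(0)^2$. By Step~3,
$F=z^dR/t_\infty$, which is holomorphic. If $H_\infty=\infty$, then $d\ge1$ by
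\eqref{bdd}, so $F(0)=0$.

For $\beta$ holomorphic in $|z|\le\delta'$ and $i\in\{k,k+1\}$, Fubini's theorem gives
\[
-\frac1{2\pi\mathrm i}\oint_{|z|=\delta'}\beta\,t_mq_iA_m\,\Ca(\widehat P_mw_m)\,dz
=\int_{-\delta'}^{\delta'}\beta\,t_mR_m\,q_i\tilde q\,v\,dx .
\]
On the circle, $\Ca\psi_m\to0$ in $L^1(|dz|)$, so $\Psi_m\to\Psi$ in $L^1(|dz|)$. By
\eqref{qZ}, the left side tends to $-\operatorname{Res}_0(\beta z^{i-k}\Phi)$. For $i=k+1$
the right side is $O(H_{k+1}^{1/2})=o(1)$. Thus $\Phi$ has at most a simple pole. Now let
$i=k$, $\beta=1$ and $H_\infty<\infty$. By \eqref{conc} and \eqref{bdd}, the right side is
$t_\infty(0)R(0)a_kH_k+o(1)$. Since $a_k=1$ if $d=0$, and $a_k\to0$ if $d\ge1$, the limit is
$\tau_j^\infty F(0)$ in both cases.
\end{proof}

\section{Asymptotic Solution of the Extremal Problem}

\begin{proof}[Proof of Theorem~\ref{main}]
Work along the subsequence of Lemma~4.3. The $\eta_m$ range over a bounded subset of a
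finite-dimensional space of functions which are Lipschitz near $E$. Hence
$T_{m,\pm}\to T_\pm$ and $\varpi_m\to\varpi=h|T|^2$ uniformly on $E$, and $|T|$ is bounded
above and below near $E$.

By Lemmas~3.5, 4.2 and~4.3, $F=f/T$ belongs to $\mathcal E^2(\Omega)$. The function
$\Phi=T\Psi$ belongs to it apart from simple poles in $X$, and vanishes at $\infty$. The
pair satisfies \eqref{dual} for the data $(\varpi,\tau_j^\infty)$. By Lemma~4.1,
$F/F(\infty)$ is the minimiser for these data, and so
\[
F_m\to F/F(\infty),\qquad\Phi_m\to\Phi/F(\infty).
\]
Since $\xi_m\to F(\infty)$, this proves (ii).

By \eqref{dual} and Cauchy's formula, $f\Psi=F\Phi$ is the Cauchy transform of
\[
\nu=2h|f_+|^2\mathbf 1_E\,dx+\sum_{\tau_j^\infty<\infty}\tau_j^\infty F(x_j)^2\delta_{x_j}.
\]
By Lemma~3.5(d), $\nu$ is the weak limit of $U_m^2dx$ and has mass one. This mass is the
value at $F$ of the functional in \eqref{model}. So
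$\lambda_m\to F(\infty)^{-2}=\lim\xi_m^{-2}$, which proves (i) and the bounds on $\lambda_m$.

Finally, put $U_m^0=2h^{1/2}\Re(e^{i\theta_m}f_+)$. Since $E$ is closed,
$\limsup\int_EU_m^2\le\nu(E)$. Lemma~3.5(c) gives $\int_EU_mU_m^0\to\nu(E)$, and
Lemma~4.2 gives $\int_E(U_m^0)^2\to\nu(E)$. Hence $U_m-U_m^0\to0$ in $L^2(E)$. Together
with $U_m^2dx\to\nu$ and Lemma~4.1, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{laurent}]
In case (a), conditions (S1)--(S3) follow from Lemma~3.2. In case (b), $\mu_m=\mu$, and
they reduce to the stated hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
A positive harmonic function in a half-disc is integrable up to compact parts of the
diameter, with a bound in terms of its value at one point. So, by \eqref{maj},
$\log^+|f_m|$ and $\log^+|\Psi_m|$ have bounded area integrals over a disc about $x_0$. A
family of holomorphic functions with this property is locally bounded, by the
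sub-mean-value inequality.

(i) Near $x_0$, $\fq_m$ has no zeros, and $\theta_m$ and $U_m$ are analytic. The jump
relation reads
\[
2\pi iU_m=\Psi_{m,+}e^{-i\theta_m}-\Psi_{m,-}e^{i\theta_m}.
\]
So $\Psi_{m,+}$ continues to the lower half-disc as $e^{2i\theta_m}\Psi_m+2\pi if_m$. There
$|e^{2i\theta_m}|\le1$ if the disc is small. By the remark above, the continuations of
$\Psi_{m,\pm}$ converge uniformly near $x_0$, to those of $\Psi_\pm=\pm2\pi if_\mp$. By
\eqref{dual}, $\fa_{m,\pm}$ continues across $E$ as $\mp\fb_m/2\pi i$. By Lemma~4.1 these
continuations converge uniformly to those of $f_\pm/f(\infty)$. This proves (i).

(ii) Here $\fq$ has a simple zero at $x_0$, so $\fq_m$ has just one zero nearby. Hence
$m^{-2/3}\zeta_m\to\zeta$, and these maps are conformal near $x_0$. Put
$\mathsf B=-\pi(\Bi\mp i\Ai)$ and $\widehat C=w_m^{-1/2}\Ca(\widehat P_mw_m)$ in $\C_\pm$.
Then $\mathsf B$ has jump $2\pi i\Ai$, $\widehat C$ has jump $2\pi iU_m$, and
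$\Ai'\mathsf B-\Ai\mathsf B'=1$. Therefore
\[
c_m^+=\widehat C\Ai'(\zeta_m)-U_m\mathsf B'(\zeta_m),\qquad
c_m^-=\widehat C\Ai(\zeta_m)-U_m\mathsf B(\zeta_m)
\]
are holomorphic in the disc, and $U_m=c_m^+\Ai(\zeta_m)-c_m^-\Ai'(\zeta_m)$.

In $\C_+$ one has $U_m=e^{i\vartheta}f_me^{-\varphi_m}$ and
$\widehat C=e^{-i\vartheta}\Psi_me^{\varphi_m}$. Away from $\R$,
\[
\Ai(\zeta_m)\sim\frac{e^{-\varphi_m}}{2\sqrt\pi\,\zeta_m^{1/4}},\quad
\Ai'(\zeta_m)\sim-\frac{\zeta_m^{1/4}e^{-\varphi_m}}{2\sqrt\pi},\quad
\mathsf B(\zeta_m)\sim-\frac{\sqrt\pi\,e^{\varphi_m}}{\zeta_m^{1/4}},\quad
\mathsf B'(\zeta_m)\sim-\sqrt\pi\,\zeta_m^{1/4}e^{\varphi_m}.
\]
The corresponding upper bounds hold up to $\R$, with $1+|\zeta_m|$ in place of
$|\zeta_m|$ for the derivatives. So $m^{\mp1/6}c_m^\pm$ are locally bounded, by the same
remark. By Theorem~\ref{main}(ii), they equal $\sqrt\pi\,\xi_m\alpha_m^\pm+o(1)$ in $\C_+$.
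By \eqref{dual}, the $\alpha_m^\pm$, extended by reflection, have no jump across $\R$, and
they have $L^1$ boundary values. They are thus holomorphic, and locally bounded by
Lemma~4.1. Vitali's theorem gives (ii).

(iii) Write $\kappa=\kappa_j$, $b=2m\varphi''(x_j)$ and $v_j=e^{-Y}$. Then $Y/m\to2\varphi$ in
a complex neighbourhood of $x_j$. Keep $Y$ on a small fixed interval about $x_j$, and
redefine it on the rest of $\R$ so that $cm\le Y''\le Cm$. By the argument for
\eqref{conc}, this changes $H_{j,k}$ only by a factor $1+o(1)$. Let $x_*$ be the minimum
point of $Y$. If $k$ is bounded, the substitution $x=x_*+b^{-1/2}y$ gives
\begin{equation}\label{gauss}
H_{j,k}=(1+o(1))\,e^{-Y(x_*)}b^{-k-1/2}\sqrt{2\pi}\,k!\,.
\end{equation}
If $\kappa=0$, then $Y(x_*)=2\min_{K_j}\varphi_m$, and (iii) follows.

If $\kappa>0$, put $\widehat Y(y)=\kappa^{-1}\big(Y(x_*+y\sqrt{\kappa/b})-Y(x_*)\big)$. This
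tends to $y^2/2$ uniformly on compact subsets of $\C$. By the variational conditions, the
rescaled and normalised restriction of $\mu_m$ to $K_j$ is the equilibrium measure of
$\widehat Y$. Its constant $\hat\ell$ satisfies
\[
Y(x_*)=\kappa\log(\kappa/b)+\kappa\hat\ell,\qquad\hat\ell\to-1 .
\]
For bounded $\kappa$, (iii) now follows from \eqref{gauss}.

If $\kappa\to\infty$, apply Lemma~3.2 and Theorem~\ref{main}(i), in degree $k$, to the
weight $e^{(k-\kappa)\widehat Y}e^{-k\widehat Y}$. This gives
\[
H_{j,k}=(1+o(1))(\kappa/b)^{k-\kappa+1/2}e^{\kappa-k}\lambda,
\]
where $\lambda$ is the minimum in \eqref{model} for the weight $e^{(k-\kappa)y^2/2}$ on
$[-2,2]$, without point masses. The same relation holds when $\widehat Y$ is exactly
$y^2/2$, and in that case the formula in (iii) is exact. Comparing the two proves (iii).
\end{proof}

\section*{Appendix: Proof of Theorem~\ref{sharp}}

The idea is to place many narrow spikes of mass $3/(4m)$ where the density is otherwise
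small. Each spike forces a whole zero of $P_m$, and there are too few zeros available.

\emph{Construction.} Take $E=[2,4]$ and use the coordinate $y=x-3$. For $k\ge k_0$, with
$k_0$ large, put
\[
a=4^{-k},\qquad J=(a,2a),\qquad K=k4^k,\qquad\delta=\exp(-k^34^k).
\]
Let $y_1,\dots,y_K$ be points in the middle third of $J$, with spacing $d=a/(3K)$. On each
interval $[y_l-\delta,y_l+\delta]$ place a smooth non-negative bump of mass $3/(4m_k)$. Let
$\rho$ be the sum of all these bumps, over all $k\ge k_0$, and of a background $\rho_0$ on
$[-1,1]$, chosen so that the total mass is one. The odd integers $m_k$ and the background
are as follows.
\begin{enumerate}
\item[(a)] $m_k\sim\exp(k^44^k)$. The background equals $\exp(-|y|^{-1}\log^6|y|)$ near $0$,
equals $\exp(-(1-y^2)^{-1/4})$ near $\pm1$, and is smooth and positive elsewhere. Since
$\sum_km_k^{-1}\delta^{-r}<\infty$ for every $r$, one has $\rho\in C_c^\infty$. Also
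$\log\rho\in L^s(\omega_E)$ for $s<1$.
\item[(b)] $m_k\sim\epsilon K/a$, with $\epsilon$ a small constant, and $\rho_0$ is constant.
The logarithmic potential of the $k$th layer of bumps is $O(k^24^{-k})$, locally uniformly.
So the potential of $\rho$ is continuous.
\end{enumerate}
In both cases $m_k\int_J\rho_0\le\epsilon K$ for large $k$.

Put $W=2\int\log|\cdot-s|\rho(s)\,ds+W_0$. Here $W_0$ is smooth on $\R\setminus\{0\}$, vanishes
on $E$, is positive elsewhere, and grows like $x^2+x^{-2}$. Define $V$ by
$W=\log|x|+\frac12V(1/x)$. Then $d\mu=\rho\,dx$, $\ell=0$ and $S=E$. Use the splitting
\eqref{frozen}, and suppose that $\int P_m^2w_m\le C$ along $m=m_k$.

\emph{The contradiction.} Put $f=P_me^{-g_m}$, so that $\int_E|f|^2\le C$. The first
inequality in \eqref{maj} uses only this bound and the continuity of $u_m$. It gives
$\log|f|\le C+C\log^+(1/\dist(\cdot,E))$. Since $f(\infty)=1$ and the zeros of $f$ are real,
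Hurwitz's theorem gives $|f(i)|\ge c$.

Let $\mathcal G$ be the Green function of $\Omega_0=\C\setminus(\R\setminus J)$, and let
$\HH^\pm$ be the harmonic extensions to $\Omega_0$ of the boundary values of $\log^\pm|f|$. The
Poisson--Jensen formula reads
\begin{equation*}\tag{A.1}
\log|f(z)|=\HH^+(z)-\HH^-(z)-\sum_\zeta\mathcal G(z,\zeta)+m\int_J\mathcal G(z,y)\,d\mu(y),
\end{equation*}
where $\zeta$ runs over the zeros of $P_m$ in $J$. The harmonic measure at $i$ has density at
most $C(1+\dist(y,\partial J)^{-1/2})/(1+y^2)$, so $\HH^+(i)\le C$.

The map $w=\exp(i\arcsin((2z-3a)/a))$ takes $\Omega_0$ onto the right half-plane, $J$ onto the
unit semicircle, and $i$ to a point $(1+o(1))a/4$. In this coordinate
$\mathcal G=\frac12\log(1+4\Re w\,\Re w'/|w-w'|^2)$. For $\zeta\in J$ and $|y-y_l|\le\delta$,
one reads off:
\begin{itemize}
\item $\mathcal G(i,\zeta)\asymp a\Re w(\zeta)$, and
$\mathcal G(i,\zeta)=(1+o(1))\mathcal G(i,y_l)$ if $|\zeta-y_l|\le d/4$;
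\item $\mathcal G(y,\zeta)\le Ca^{-1}\log K\cdot\mathcal G(i,\zeta)$ if $|\zeta-y_l|>d/4$;
\item $\mathcal G(y,\zeta)\ge\log(a/\delta)-C$ if $|\zeta-y_l|\le\delta$;
\item $\HH^-(y)\le Ca^{-1}\HH^-(i)$, by Harnack's inequality.
\end{itemize}
Put $\Sigma=\sum_l\mathcal G(i,y_l)\asymp Ka=k$. If $\epsilon$ is small and $k$ is large, (A.1)
at $z=i$ gives
\[
\HH^-(i)+\sum_\zeta\mathcal G(i,\zeta)\le C+\big(\tfrac34+C\epsilon+o(1)\big)\Sigma\le\tfrac78\Sigma .
\]
So some $y_l$ has no zero within distance $d/4$. For $|y-y_l|\le\delta$, (A.1) then gives
\[
\log|f(y)|\ge\tfrac34\log(a/\delta)-CK\log K .
\]
Hence $\int_E|f|^2\ge\delta^{-1/2}a^{3/2}e^{-CK\log K}$. This tends to infinity, because
$\log(1/\delta)=k^34^k$ while $K\log K=O(k^24^k)$. The contradiction proves the theorem.
\hfill$\square$

\end{document}
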